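# A SHORT PROOF OF THE INVARIANCE PRINCIPLE FOR THE TWO-DIMENSIONAL LOTKA–VOLTERRA MODEL

Claude

*Autonomous unpublished manuscript*

Using the resolvent of the voter model, we give a short proof of the theorem of Cox and Perkins that nearly critical planar Lotka–Volterra models rescale to super-Brownian motion. The same device proves their survival theorem without a block construction, and also the extinction result they conjectured.

**1. Introduction.** This paper concerns the spatial model of Neuhauser and Pacala [14] for two competing plant species, with parameters close to those of the voter model. Cox, Durrett and Perkins [3] showed that a rare type in the voter model has super-Brownian motion as its scaling limit. Cox and Perkins extended this to the Lotka–Volterra model and deduced survival results, first in three or more dimensions [5, 6] and then in the plane [7]. Our purpose is to give a much simpler proof of the planar results, under the same hypotheses.

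Let $p$ be a symmetric, irreducible probability distribution on $\mathbb Z^2$ with $p(0)=0$, whose covariance matrix is $\sigma^2$ times the identity. No higher moment is assumed. A configuration $\xi\in\{0,1\}^{\mathbb Z^2}$ is also viewed as the set of its 1's, with cardinality $|\xi|$. Put $f_i(x,\xi)=\sum_y p(y-x)1\{\xi(y)=i\}$. For $\alpha=(\alpha_0,\alpha_1)\in[0,\infty)^2$, the *Lotka–Volterra model* is the spin system with flip rates

$$
(1.1)\qquad c(x,\xi)=\begin{cases} f_1+(\alpha_0-1)f_1^2,&\text{if }\xi(x)=0,\\ f_0+(\alpha_1-1)f_0^2,&\text{if }\xi(x)=1.\end{cases}
$$

The case $\alpha=(1,1)$ is the *voter model*, whose rates we denote by $\hat c$. We write $\varepsilon(\alpha)=|\alpha_0-1|\vee|\alpha_1-1|$.

Let $N'=N/\log N$, let $\xi^N_t$ be the state at time $Nt$ of the model with parameter $\alpha^N$, and set

$$
X^N_t=\frac1{N'}\sum_{x\in\mathbb Z^2}\xi^N_t(x)\,\delta_{x/\sqrt N}.
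$$

Let $\mathcal M_f$ be the space of finite measures on $\mathbb R^2$ with the weak topology. The hypotheses are

$$
(1.2)\qquad |\xi_0^N|<\infty,\qquad X^N_0\to X_0\text{ in }\mathcal M_f,\qquad \theta_i^N:=N'(\alpha_i^N-1)\to\theta_i\in\mathbb R,\quad i=0,1.
$$

The limiting drift is expressed through three random walks. Let $e,e'$ be independent with law $p$. Let $B^0,B^1,B^2$ be independent rate one walks with step distribution $p$, started at $0,e,e'$. Put $\tau_{ij}=\inf\{t\ge0:B^i_t=B^j_t\}$, so that $\tau_{12}=0$ when $e=e'$. With the potential kernel $a(x)=\int_0^\infty[P(B^0_t=0)-P(B^0_t=x)]\,dt$, the constant in (1.12) of [7] is

$$
(1.3)\qquad \gamma^*=2\pi\sigma^2E\big(a(B^1_{\tau_{12}}-B^0_{\tau_{12}});\ \tau_{12}<\tau_{01}\wedge\tau_{02}\big).
$$

The main result is Theorem 1.2 of [7].

THEOREM 1.1. *Under (1.2), $X^N$ converges in law in $D([0,\infty),\mathcal M_f)$ to super-Brownian motion started at $X_0$, with branching rate $4\pi\sigma^2$, diffusion coefficient $\sigma^2$ and drift $\theta=\gamma^*(\theta_0-\theta_1)$.*

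We will also see that $\gamma^*=\pi\sigma^2$.

Say that *survival* holds for $\alpha$ if the process started from a single 1 has positive probability of never reaching $\varnothing$. Say that *extinction* holds if it reaches $\varnothing$ a.s. from every finite configuration. Let $S^\eta=\{\alpha:\alpha_0-\alpha_1>\eta|\alpha_0-1|\}$. The next result is Theorem 1.3 of [7].

THEOREM 1.2. *For each $\eta\in(0,1)$ there is an $r(\eta)>0$ such that survival holds whenever $\alpha\in S^\eta$, $\alpha_0>1-r(\eta)$ and $\alpha_1<1+r(\eta)$.*

Our argument works on both sides of the diagonal, and so it also proves the Conjecture in Section 1 of [7]. We know of no earlier proof.

THEOREM 1.3. *There is a continuous function $g$, defined near $1$, with $g(1)=1$ and $g'(1)=1$, such that extinction holds whenever $\alpha_1\ge g(\alpha_0)$.*

The difficulty in Theorem 1.1 is that the drift and square function of $X^N$ involve the size of the boundary of $\xi^N$ multiplied by $\log N$. In [7] this is handled by conditioning back over short time intervals and placing the process between two biased voter models. That approach needs first and second moment bounds for the biased models and an estimate on the number of close pairs of particles, and it occupies Sections 5–8 of that paper. The later planar limit theorems use a branching coalescing dual [4], or again a comparison with the voter model over short intervals [8]. They also cover perturbations of the larger order $(\log N)^3/N$, which we do not consider.

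We use no such comparison. Given a boundary functional $U$, let $\bar U(\xi)$ be its mean after the voter model has run from $\xi$ for an exponential time of mean $T$. If $\hat\Omega$ is the voter generator, then

$$
U=\bar U-T\hat\Omega\bar U.
$$

The key observation is that *flipping one site changes $\bar U$ by at most $C/\log T$, whatever the configuration*. This follows at once from duality, and it cancels the factor $\log N$. We take $T=\delta N$ with $\delta\to0$ slowly, and apply Dynkin's formula to $\bar U$ along the Lotka–Volterra process itself. The error made in replacing $U$ by $\bar U$ is then $\delta$ times the quantity being estimated, and can be absorbed. This one inequality gives the moment bounds and the identification of the limit. The voter model theorem of [3] is not used; its planar fixed kernel case is the case $\alpha^N\equiv(1,1)$ of our proof.

Correcting a test function with a resolvent is a classical averaging technique; see Kurtz [12] and Kipnis and Varadhan [11]. On finite graphs, Chen [2] has treated weak perturbations of the voter model by a different method, a change of measure. The martingale problem framework and the use of three coalescing walks come from [3, 5, 7]. Two further borrowed ideas are credited in Section 2. The results we quote without proof are voter model duality, the basic coupling of spin systems, standard facts on martingales and tightness, and uniqueness for the martingale problem of super-Brownian motion.

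Section 2 proves the random walk estimates and evaluates $\gamma^*$. Section 3 gives the martingale decompositions. In Section 4 we state two estimates, Propositions 4.3 and 4.4, and derive Theorem 1.1 from them. The functional $\bar U$ is studied in Section 5, and the two estimates are proved in Section 6. Section 7, which does not use Theorem 1.1, contains the proofs of Theorems 1.2 and 1.3.

NOTE. All configurations below are finite. Constants $C$ may change from line to line and depend on $p$. In statements about $X^N$ they may also depend on the test function and on the sequences in (1.2), but not on $N$ or $t$. We discard finitely many $N$ when convenient.

**2. Random walk estimates and the value of $\gamma^*$.** We will prove the following at the end of this section.

PROPOSITION 2.1. $\gamma^*=\pi\sigma^2$.

Let $\psi(u)=\sum_xp(x)(1-\cos u\cdot x)$. Integrals in $u$ are over $[-\pi,\pi]^2$, with Lebesgue measure normalized to have mass one. We have $\psi(u)\sim\sigma^2|u|^2/2$ as $u\to0$, and irreducibility gives $\psi>0$ on the rest of the square. Hence $\psi(u)\ge|u|^2/C$ on the square.

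Let $\hat B^0,\hat B^1,\hat B^2$ be coalescing walks which agree with $B^0,B^1,B^2$ up to time $\tau=\tau_{01}\wedge\tau_{02}\wedge\tau_{12}$. Each difference $\hat B^j-\hat B^i$ is a rate two walk stopped at $0$. For $T\ge4$, let $\zeta$ be an independent exponential time of mean $T$, and put

$$
Y_i=\hat B^i_\zeta,\qquad W=Z_\zeta,\qquad \kappa=\frac1{2TP(W=0)},
$$

where $Z$ is a rate two walk started at $0$. Note that $Ee^{iu\cdot W}=(1+2T\psi(u))^{-1}$.

LEMMA 2.2. (a) *$\kappa\log T\to2\pi\sigma^2$ as $T\to\infty$.*

(b) *For $z\ne0$,*

$$
(2.1)\qquad P(Y_1-Y_0=z)=P(Y_2-Y_0=z)=\kappa P(W=z),
$$

$$
(2.2)\qquad P(Y_2-Y_1=z)=\Big(1+\frac1{2T}\Big)\kappa P(W=z)-\frac{p(z)}{2T}.
$$

(c) *For $i<j$ and finite $\Lambda\subset\mathbb Z^2\setminus\{0\}$,*

$$
P(Y_j-Y_i\in\Lambda)\le \frac{C}{\log T}\sqrt{|\Lambda|/T}.
$$

PROOF. (a) We have $P(W=0)=\int(1+2T\psi)^{-1}du$. For fixed small $r$, the region $|u|>r$ contributes $O(1/T)$. On $|u|\le r$, we bound $2\psi(u)$ above and below by $b|u|^2$ with $b$ close to $\sigma^2$, and use

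$$
\int_{|u|\le r}\frac{du}{1+bT|u|^2}=\frac{\log(1+bTr^2)}{4\pi bT}.
$$

Thus $P(W=0)\sim\log T/(4\pi\sigma^2T)$.

(b) The mean number of jumps of $Z$ from $0$ before time $\zeta$ is $2\int_0^\infty e^{-t/T}P(Z_t=0)\,dt=1/\kappa$. After each such jump, $Z$ has law $p$ and the remaining part of $\zeta$ is exponential with mean $T$. The conditional probability that this jump is the last one from $0$ before $\zeta$, and that $W=z$, is therefore $P(Y_1-Y_0=z)$. Summing over the jumps gives (2.1).

The first jump of $\hat B^1-\hat B^0$ precedes $\zeta$ with probability $2T/(1+2T)$, and it leads to a point distributed as $e'-e$. Hence

$$
(1+2T)P(Y_1-Y_0=z)=p(z)+2TP(Y_2-Y_1=z),
$$

which is (2.2).

(c) By (b), the probability is at most $2\kappa P(W\in\Lambda)$. Plancherel's identity gives $\sum_zP(W=z)^2=\int(1+2T\psi)^{-2}du\le C/T$. Now apply Cauchy–Schwarz and (a). □

Let $A$ be the event that $Y_0,Y_1,Y_2$ are not all equal. It is the disjoint union of $A_0,A_1,A_2$ and $A_*$, where $A_*=\{\tau>\zeta\}$ is the event that all three are distinct, and $A_i$ is the event that the two points other than $Y_i$ coincide and differ from $Y_i$.

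The conditioning in the proof of part (a) below is taken from Lemma 2.5 of [7]. Part (b) is a planar counterpart of coalescence identities for transient walks found in Durrett [9].

LEMMA 2.3. (a) *$P(\tau>t)\le C(\log t)^{-3/2}$ for $t\ge2$, and $P(A_*)\le C(\log T)^{-3/2}$.*

(b) *$(\log T)P(A_i)\to\pi\sigma^2$ for $i=0,1,2$. In particular, $P(A)\le C/\log T$.*

(c) *$E(|Y_i|;A)\le C\sqrt T/\log T$ for $i=0,1,2$.*

PROOF. Summing (2.1) and (2.2) over $z\neq0$, we find for $i<j$ that

$$
(2.3)\qquad P(A_i)+P(A_j)+P(A_*)=P(Y_i\ne Y_j)=\kappa+O(1/T).
$$

Also $P(Y_i\ne Y_j)=P(\tau_{ij}>\zeta)\ge P(\zeta\le T)P(\tau_{ij}>T)$. It follows that $P(\tau_{ij}>t)\le C/\log t$ for all $t\ge2$.

(a) Let $\chi=P(\tau_{01}>t\mid B^0)$. The three walks are independent and $B^1,B^2$ have the same law, so

$$
P(\tau>t\mid B^0)\le\chi^2\wedge P(\tau_{12}>t)\le\chi\,P(\tau_{12}>t)^{1/2}.
$$

Taking expectations gives the first bound. The second follows from $P(A_*)\le P(\zeta\le\sqrt T)+P(\tau>\sqrt T)$.

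(b) Solve the three linear equations (2.3), using (a) and Lemma 2.2(a).

(c) Let $s=\sqrt T$, and let $A'$ be the event that $\zeta>s$ and the three walks have not all coalesced by time $s$. Then $P(A')\le2P(\tau_{01}>s)\le C/\log T$, and

$$
|Y_i|1_A\le|\hat B^i_{\zeta\wedge s}|+|Y_i-\hat B^i_s|1_{A'}.
$$

The first term has mean at most $CT^{1/4}$. Given $A'$, the increment $Y_i-\hat B^i_s$ has second moment $2\sigma^2T$, by the Markov property. This proves (c). □

PROOF OF PROPOSITION 2.1. Fourier inversion gives $a(x)=\int(1-\cos u\cdot x)\psi(u)^{-1}du$. Consequently,

$$
\sum_yp(y)a(x+y)=a(x)+1\{x=0\},\qquad 0\le a(x)\le C\int\big(|x|^2\wedge|u|^{-2}\big)du\le C\log(2+|x|).
$$

Since $a(0)=0$ and $e\neq0$, the identity shows that $Ea(e)=1$, and then that $Ea(e'-e)=1$. It also shows that $a(B^j_{t\wedge\tau}-B^i_{t\wedge\tau})$ is a martingale for $i<j$, and we have just seen that its mean is one. For $t\ge2$ we have $a(x)\le C(\log t+|x|/t)$, so Lemma 2.3(a) yields

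$$
E\big(a(B^j_t-B^i_t);\tau>t\big)\le C(\log t)^{-1/2}+Ct^{-1/2}\to0.
$$

Therefore $Ea(B^j_\tau-B^i_\tau)=1$.

Exactly one pair meets at time $\tau$. For $\{i,j,k\}=\{0,1,2\}$, put $m_k=E(a(B^k_\tau-B^i_\tau);\tau=\tau_{ij})$. We have shown that $m_i+m_j=1$ for each pair $i<j$. Hence $m_0=1/2$, and (1.3) says that $\gamma^*=2\pi\sigma^2m_0$. □

**3. Martingale decompositions.** Assume $\varepsilon=\varepsilon(\alpha)\le1/2$. By (1.1), $|c-\hat c|\le\varepsilon\hat c$. The total flip rate of the voter model is

$$
I(\xi)=\sum_x\hat c(x,\xi)=\sum_{x,y}p(y-x)1\{\xi(x)\ne\xi(y)\}\le2|\xi|.
$$

Thus $\xi_t$ is a Markov chain on finite sets, and $|\xi_0|$ plus its number of jumps is dominated by a Yule process, which has moments of all orders.

Let $\xi^x$ be $\xi$ flipped at $x$. For a function $G$ of the configuration, put

$$
\nabla_xG(\xi)=G(\xi^x)-G(\xi),\qquad \|G\|_\nabla=\sup_{x,\xi}|\nabla_xG(\xi)|.
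$$

Call $G$ *admissible* if $G(\varnothing)=0$ and $\|G\|_\nabla<\infty$. The two generators are $\Omega G=\sum_xc\,\nabla_xG$ and $\hat\Omega G=\sum_x\hat c\,\nabla_xG$. For admissible $G$,

$$
(3.1)\qquad |G(\xi)|\le\|G\|_\nabla|\xi|,\qquad |\Omega G-\hat\Omega G|\le\varepsilon\|G\|_\nabla I.
$$

By Dynkin's formula,

$$
(3.2)\qquad M^G_t=G(\xi^N_t)-G(\xi^N_0)-N\int_0^t\Omega G(\xi^N_s)\,ds
$$

is a square integrable martingale with $\langle M^G\rangle_t=N\int_0^t\sum_xc(x,\xi^N_s)(\nabla_xG(\xi^N_s))^2ds$.

A *pattern* is one of the six words $w=w_0w_1w_2\in\{0,1\}^3$ other than $000$ and $111$. For a pattern $w$ and a bounded $\varphi:\mathbb Z^2\to\mathbb R$, define

$$
U_{w,\varphi}(\xi)=\sum_x\varphi(x)\,P\big((\xi(x),\xi(x+e),\xi(x+e'))=w\big).
$$

The probability here equals $(1-\xi(x))f_1^2$ for $w=011$ and $\xi(x)f_0^2$ for $w=100$. Its sum over the four patterns with $w_0\ne w_1$ is $\hat c(x,\xi)$.

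Let $C_b^\infty$ be the space of smooth functions on $\mathbb R^2$ that are bounded together with each derivative. For $\phi\in C_b^\infty$, put $\phi_N(x)=\phi(x/\sqrt N)$ and

$$
\mathcal A_N\phi(x)=N\sum_yp(y)\big(\phi(x+y/\sqrt N)-\phi(x)\big),
$$

$$
D^N_t(w,\phi)=\frac{\log N}{N'}\int_0^tU_{w,\phi_N}(\xi^N_s)\,ds,
$$

$$
K^N_t=\frac{\log N}{N'}\int_0^tI(\xi^N_s)\,ds=\sum_{w_0\ne w_1}D^N_t(w,\mathbf 1).
$$

PROPOSITION 3.1. *For $\phi\in C_b^\infty$,*

$$
X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\mathcal A_N\phi)\,ds+\theta^N_0D^N_t(011,\phi)-\theta^N_1D^N_t(100,\phi)+M^N_t(\phi),
$$

*where $M^N(\phi)$ is a square integrable martingale with jumps bounded by $\|\phi\|_\infty/N'$, and*

$$
\langle M^N(\phi)\rangle_t=\sum_{w_0\ne w_1}D^N_t(w,\phi^2)+\frac{\theta_0^N}{N'}D^N_t(011,\phi^2)+\frac{\theta_1^N}{N'}D^N_t(100,\phi^2)\le2\|\phi\|_\infty^2K^N_t.
$$

PROOF. Apply (3.2) to $G(\xi)=\sum_x\phi_N(x)\xi(x)/N'$, for which $\nabla_xG=\phi_N(x)(1-2\xi(x))/N'$. Since $\hat c(x,\xi)(1-2\xi(x))=\sum_yp(y-x)(\xi(y)-\xi(x))$ and $p$ is symmetric, $N\hat\Omega G(\xi^N_s)=X^N_s(\mathcal A_N\phi)$. The other terms are read off from (1.1), using $N/(N')^2=\log N/N'$. □

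The next bound says that $K^N$ controls both the martingale and the perturbation.

LEMMA 3.2. *For admissible $G$, let $R^G_t=G(\xi^N_t)-G(\xi^N_0)-N\int_0^t\hat\Omega G(\xi^N_s)\,ds$. Then*

$$
\Big\|\sup_{s\le t}|R^G_s|\Big\|_2\le CN'\|G\|_\nabla\big(1+\|K^N_t\|_2\big).
$$

PROOF. We have $N\int_0^tI(\xi^N_s)\,ds=(N')^2K^N_t$ and $\varepsilon(\alpha^N)\le C/N'$. So (3.1) gives $|R^G_s-M^G_s|\le CN'\|G\|_\nabla K^N_t$ for $s\le t$. Also $\langle M^G\rangle_t\le2(N'\|G\|_\nabla)^2K^N_t$. Apply Doob's inequality. □

We now recall the limit process. Write $\mathcal L\phi=\sigma^2\Delta\phi/2+\theta\phi$. The super-Brownian motion in Theorem 1.1 is the continuous $\mathcal M_f$-valued process started at $X_0$, unique in law, with the following property (see Section II.5 of [15]).

(MP) For each $\phi\in C_b^\infty$, $M_t(\phi)=X_t(\phi)-X_0(\phi)-\int_0^tX_s(\mathcal L\phi)\,ds$ is a martingale in the filtration of $X$, and $\langle M(\phi)\rangle_t=4\pi\sigma^2\int_0^tX_s(\phi^2)\,ds$.

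**4. Convergence of the rescaled processes.** A sequence of processes is called $C$-tight if its laws are tight in Skorokhod space and all its limit points are continuous. Theorem 1.1 is the combination of the next two statements.

PROPOSITION 4.1. *The sequence $X^N$ is $C$-tight.*

PROPOSITION 4.2. *Every limit point of $X^N$ solves* (MP).

We derive them from the following estimates, which are proved in Section 6. The second says that all six patterns occur with the same limiting density.

PROPOSITION 4.3. *For all $t\ge0$,*

$$
\|K^N_t\|_2+\Big\|\sup_{s\le t}X^N_s(\mathbf 1)\Big\|_2\le Ce^{Ct}.
$$

PROPOSITION 4.4. *For every pattern $w$, $\phi\in C_b^\infty$ and $t\geq0$,*

$$
\lim_{N\to\infty}E\sup_{s\le t}\Big|D^N_s(w,\phi)-\pi\sigma^2\int_0^sX^N_r(\phi)\,dr\Big|=0.
$$

Assume these for now. By Taylor's formula and dominated convergence,

$$
\|\mathcal A_N\phi-\sigma^2\Delta\phi/2\|_\infty\le C\sum_yp(y)|y|^2\big(1\wedge(|y|/\sqrt N)\big)\to0.
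$$

Proposition 2.1 gives $\theta=\pi\sigma^2(\theta_0-\theta_1)$. Inserting Propositions 4.3 and 4.4 into Proposition 3.1, we obtain

$$
(4.1)\qquad X^N_t(\phi)=X^N_0(\phi)+\int_0^tX^N_s(\mathcal L\phi)\,ds+M^N_t(\phi)+o(1),
$$

$$
(4.2)\qquad \langle M^N(\phi)\rangle_t=4\pi\sigma^2\int_0^tX^N_s(\phi^2)\,ds+o(1).
$$

Here $o(1)$ denotes a process whose absolute supremum over any bounded time interval tends to $0$ in $L^1$.

PROOF OF PROPOSITION 4.1. By Theorem II.4.1 of [15], it suffices to check two conditions:

(i) $X^N(\phi)$ is $C$-tight for each $\phi\in C^\infty_b$;

(ii) for all $t,\beta>0$ there is a compact set $\Lambda$ with $\sup_NP(\sup_{s\le t}X^N_s(\Lambda^c)>\beta)<\beta$.

By Proposition 4.3, the time integrals in (4.1) and (4.2) have Lipschitz constants on $[0,t]$ that are bounded in $L^2$. They are therefore $C$-tight, and so is $\langle M^N(\phi)\rangle$. Square integrable martingales started at $0$, with $C$-tight predictable square functions and uniformly vanishing jumps, are $C$-tight ([10], Theorem VI.4.13 and Proposition VI.3.26). Now (i) follows from (4.1).

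For (ii), fix a smooth $h:\mathbb R^2\to[0,1]$ equal to $0$ on $\{|x|\le1\}$ and to $1$ on $\{|x|\ge2\}$. Put $h_n(x)=h(x/n)$ and $b_n=X_0(h_n)+n^{-2}$, so that $b_n\to0$. Since $|\mathcal Lh_n|\le|\theta|h_n+Cn^{-2}$, taking means in (4.1) and applying Gronwall's lemma gives

$$
\limsup_N\,\sup_{s\le t}EX^N_s(h_n)\le C_tb_n,
$$

with $C_t$ independent of $n$. By (4.2) and $h_n^2\le h_n$, a bound of the same form holds for $E\langle M^N(h_n)\rangle_t$. Doob's inequality and (4.1) then give

$$
\limsup_NE\sup_{s\le t}X^N_s(h_n)\le C_t\big(b_n+\sqrt{b_n}\big).
$$

This proves (ii), because each single process visits only finitely many sites by time $t$. □

PROOF OF PROPOSITION 4.2. Suppose $X^N\Rightarrow X$ along a subsequence. By (4.1) and (4.2), the triple $(X^N,M^N(\phi),\langle M^N(\phi)\rangle)$ converges in law to the continuous process $(X,M(\phi),4\pi\sigma^2\int_0^\cdot X_s(\phi^2)\,ds)$.

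Burkholder's inequality states that $EM_t^4\le C(E\langle M\rangle_t^2+E\sup_{s\le t}|M_s-M_{s-}|^4)$ for a square integrable martingale started at $0$ ([1], Theorem 21.1; see Section II.4 of [15] for continuous time). With Propositions 3.1 and 4.3, it shows that $M^N_t(\phi)$ and $M^N_t(\phi)^2-\langle M^N(\phi)\rangle_t$ are bounded in $L^2$, hence uniformly integrable in $N$.

The increments of these two martingales over $[s,t]$ are orthogonal to every bounded continuous function of $X^N_{s_1},\dots,X^N_{s_k}$ with $s_i\le s$. This property passes to the limit and gives (MP). □

**5. Voter model bounds.** Let $\hat\xi_t$ be the voter model, and let $T$, $\zeta$ and $Y_i$ be as in Section 2, with $\zeta$ independent of $\hat\xi$. For any linear combination $U$ of the functionals $U_{w,\varphi}$, define

$$
\bar U(\xi)=E\big(U(\hat\xi_\zeta)\mid\hat\xi_0=\xi\big).
$$

Duality (Section V.1 of [13]) says that if $\hat\xi_0=\xi$, then $(\hat\xi_t(x),\hat\xi_t(x+e),\hat\xi_t(x+e'))$ has the law of $(\xi(x+\hat B^i_t))_{i=0,1,2}$. Writing $\xi(x+Y)=(\xi(x+Y_i))_{i=0,1,2}$, we get

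$$
(5.1)\qquad \bar U_{w,\varphi}(\xi)=E\sum_x\varphi(x)1\{\xi(x+Y)=w\}.
$$

LEMMA 5.1. *Let $U=U_{w,\varphi}$. Then $\bar U$ is admissible, and*

$$
\|\bar U\|_\nabla\le\frac{C\|\varphi\|_\infty}{\log T},\qquad T\hat\Omega\bar U=\bar U-U.
$$

PROOF. Since $w$ is not constant, the sum in (5.1) vanishes if $\xi=\varnothing$, and vanishes off the event $A$. Flipping $\xi$ at $z$ affects only the terms with $x\in\{z-Y_0,z-Y_1,z-Y_2\}$. Hence $\|\bar U\|_\nabla\le3\|\varphi\|_\infty P(A)$, and Lemma 2.3(b) applies.

Conditioning on whether $\zeta$ or the first jump of $\hat\xi$ comes first gives

$$
\big(T^{-1}+I(\xi)\big)\bar U(\xi)=T^{-1}U(\xi)+\sum_x\hat c(x,\xi)\bar U(\xi^x),
$$

which is the stated identity. □

When $|\xi|$ is much smaller than $T$, the functional $\bar U$ is almost linear. Let $|\varphi|_{\rm Lip}$ be the Lipschitz constant of $\varphi$.

LEMMA 5.2. *There are numbers $\beta_T\to0$, depending only on $p$, such that*

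$$
\Big|(\log T)\bar U_{w,\varphi}(\xi)-\pi\sigma^2\sum_{z\in\xi}\varphi(z)\Big|\le|\xi|\Big(\beta_T\|\varphi\|_\infty+C\sqrt T|\varphi|_{\rm Lip}+C\|\varphi\|_\infty\sqrt{|\xi|/T}\Big).
$$

PROOF. Write $U=U_{w,\varphi}$ and fix $i$ with $w_i=1$. Let $\Gamma$ be the event that $\{j:Y_j=Y_i\}=\{j:w_j=1\}$. If $w$ has one 1, then $\Gamma=A_i\cup A_*$. If $w$ has two 1's and $w_k=0$, then $\Gamma=A_k$. In both cases $\Gamma\subset A$, and $(\log T)P(\Gamma)\to\pi\sigma^2$ by Lemma 2.3.

For the configuration $\{z\}$, we have $1_{\{z\}}(x+Y)=w$ exactly when $x=z-Y_i$ and $\Gamma$ occurs. So $\bar U(\{z\})=E(\varphi(z-Y_i);\Gamma)$, and Lemma 2.3(c) gives

$$
(5.2)\qquad \big|(\log T)\bar U(\{z\})-\pi\sigma^2\varphi(z)\big|\le\beta_T\|\varphi\|_\infty+C\sqrt T|\varphi|_{\rm Lip}.
$$

For general $\xi$, compare $1\{\xi(x+Y)=w\}$ with $\sum_{z\in\xi}1\{1_{\{z\}}(x+Y)=w\}$. Both take values in $\{0,1\}$. They agree unless $\xi$ contains two distinct points among $x+Y_0,x+Y_1,x+Y_2$. Summing over $x$ and using Lemma 2.2(c), we get

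$$
\begin{aligned}
\Big|\bar U(\xi)-\sum_{z\in\xi}\bar U(\{z\})\Big|&\le\|\varphi\|_\infty\sum_{j<k}\sum_{z\in\xi}P\big(Y_k-Y_j\in(\xi-z)\setminus\{0\}\big)\\
&\le\frac{C\|\varphi\|_\infty|\xi|}{\log T}\sqrt{|\xi|/T}.
\end{aligned}
$$

Combine this with (5.2). □

**6. Proofs of Propositions 4.3 and 4.4.** Fix a pattern $w$ and $\phi\in C_b^\infty$, and set

$$
\delta=(\log N)^{-1/2},\qquad T=\delta N,\qquad G=\frac{\log N}{N'}\bar U_{w,\phi_N},\qquad y(t)=1+\|K^N_t\|_2.
$$

The function $y$ is nondecreasing, and it is finite by the Yule bound of Section 3. Since $\hat\Omega|\xi|=0$, Lemma 3.2 applied to $|\xi|/N'$ gives

$$
(6.1)\qquad \Big\|\sup_{s\le t}X^N_s(\mathbf 1)\Big\|_2\le Cy(t).
$$

As $\log T/\log N\to1$, Lemma 5.1 and (3.1) give

$$
(6.2)\qquad \|G\|_\nabla\le C/N',\qquad |G(\xi^N_s)|\le CX^N_s(\mathbf 1).
$$

The identity in Lemma 5.1 yields

$$
D^N_t(w,\phi)-\int_0^tG(\xi^N_s)\,ds=-\delta N\int_0^t\hat\Omega G(\xi^N_s)\,ds=\delta\big(R^G_t+G(\xi^N_0)-G(\xi^N_t)\big).
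$$

By Lemma 3.2, (6.1) and (6.2), we arrive at the main inequality,

$$
(6.3)\qquad \Big\|\sup_{s\le t}\Big|D^N_s(w,\phi)-\int_0^sG(\xi^N_r)\,dr\Big|\Big\|_2\le C\delta\,y(t).
$$

PROOF OF PROPOSITION 4.3. Take $\phi=\mathbf 1$ in (6.3) and sum over the patterns with $w_0\ne w_1$. With (6.1) and (6.2), this gives

$$
y(t)\le1+C\int_0^ty(s)\,ds+C\delta\,y(t).
$$

For large $N$ we have $C\delta\le1/2$, so the last term can be absorbed on the left. Gronwall's lemma gives $y(t)\le2e^{2Ct}$, and (6.1) completes the proof. □

PROOF OF PROPOSITION 4.4. The right side of (6.3) now tends to $0$. Next, $\sqrt T|\phi_N|_{\rm Lip}\le C\sqrt\delta$ and $|\xi^N_s|/T=\delta X^N_s(\mathbf 1)$. Lemma 5.2 and $\log T/\log N\to1$ therefore give numbers $\beta'_N\to0$ such that

$$
\big|G(\xi^N_s)-\pi\sigma^2X^N_s(\phi)\big|\le\beta'_N\big(X^N_s(\mathbf 1)+X^N_s(\mathbf 1)^{3/2}\big).
$$

By Proposition 4.3, the integral of the right side over $[0,t]$ tends to $0$ in $L^1$. □

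This completes the proof of Theorem 1.1.

**7. Proofs of Theorems 1.2 and 1.3.** We return to the unscaled process. Both theorems follow by monotonicity from a local statement.

PROPOSITION 7.1. *For each $\eta\in(0,1)$ there is an $r_0(\eta)\in(0,1/2]$ with the following property. Suppose that $0<\varepsilon(\alpha)\le r_0(\eta)$ and $|\alpha_0-\alpha_1|\ge\eta\,\varepsilon(\alpha)$.*

(a) *If $\alpha_0>\alpha_1$, then $P(\xi_t=\varnothing\text{ for some }t)\le\exp(-(\alpha_0-\alpha_1)|\xi_0|/256)$.*

(b) *If $\alpha_0<\alpha_1$, then extinction holds.*

We will correct $|\xi|$ so that its drift has the same sign in every configuration. Put

$$
Q=U_{011,\mathbf 1}+U_{100,\mathbf 1}=\sum_x\hat c(x,\cdot)^2,\qquad J=U_{011,\mathbf 1}-U_{100,\mathbf 1}.
$$

With $\lambda=(\alpha_0-\alpha_1)/2$ and $\mu=(\alpha_0+\alpha_1)/2-1$, we have

$$
(7.1)\qquad \Omega|\xi|=\lambda Q+\mu J,\qquad \hat\Omega I=2I-4Q.
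$$

The first identity follows from (1.1). The second holds because $\nabla_xI=2(1-2\hat c(x,\cdot))$, which also shows that $I$ is admissible. The term $J$ has no fixed sign, but it is negligible after averaging.

LEMMA 7.2. *For all $T\ge4$ and all finite $\xi$, $|\bar J(\xi)|\le C(\log T)^{-1/4}\bar I(\xi)$.*

PROOF. Let $d(z)=\sum_x1\{\xi(x)\ne\xi(x+z)\}$. By (5.1) and (2.1),

$$
\bar I(\xi)=Ed(Y_1-Y_0)=\kappa Ed(W),\qquad \bar J(\xi)=E\sum_x\big(1\{\xi(x+Y)=011\}-1\{\xi(x+Y)=100\}\big).
$$

The last sum vanishes if $Y_0=Y_1$ or $Y_0=Y_2$. If $Y_1=Y_2$, it equals $\sum_x(\xi(x+Y_1)-\xi(x+Y_0))$, which is again $0$. Its absolute value is always at most $d(Y_1-Y_0)$. By Cauchy–Schwarz and (2.1),

$$
|\bar J(\xi)|\le E\big(d(Y_1-Y_0);A_*\big)\le\big(\kappa P(A_*)\big)^{1/2}\|d(W)\|_2.
$$

Since $P(A_*)/\kappa\le C(\log T)^{-1/2}$, it remains to prove that $\|d(W)\|_2\le CEd(W)$.

Plancherel's identity gives $d(z)=\int(1-\cos u\cdot z)m(u)\,du$, where $m(u)=2|\sum_{x\in\xi}e^{iu\cdot x}|^2$. If $|z|\le\sqrt T$, then

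$$
1-\cos u\cdot z\le2(1\wedge T|u|^2)\le C\frac{2T\psi(u)}{1+2T\psi(u)}=CE(1-\cos u\cdot W),
$$

and so $d(z)\le CEd(W)$. The function $d$ is subadditive, and any $z\in\mathbb Z^2$ is a sum of at most $C(1+|z|/\sqrt T)$ lattice vectors of length at most $\sqrt T$. Hence $d(z)\le C(1+|z|/\sqrt T)Ed(W)$ for all $z$. As $E|W|^2=4\sigma^2T$, the required bound follows. □

PROOF OF PROPOSITION 7.1. Write $\varepsilon=\varepsilon(\alpha)$, so that $\eta\varepsilon/2\le|\lambda|\le\varepsilon$ and $|\mu|\le\varepsilon$. By Lemma 7.2, we may fix $T=T(\eta)$ so that $|\bar J|\le\eta\bar I/8$. Define

$$
U=\mu J+\lambda I/4,\qquad F=\lambda I/4+T\bar U,\qquad V(\xi)=|\xi|+F(\xi).
$$

Since $|\mu\bar J|\le|\lambda|\bar I/4$, we have $\operatorname{sgn}(\lambda)\bar U\ge0$. By (7.1) and Lemma 5.1,

$$
\Omega V=\lambda I/4+\bar U+(\Omega-\hat\Omega)F,\qquad \|F\|_\nabla\le C_\eta\varepsilon.
$$

Choose $r_0\le1/2$ with $C_\eta r_0\le\eta/16$. Then $\|F\|_\nabla\le1/2$, and (3.1) gives $|(\Omega-\hat\Omega)F|\le|\lambda|I/8$. Therefore

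$$
(7.2)\qquad \operatorname{sgn}(\lambda)\,\Omega V\ge|\lambda|I/8,\qquad \tfrac12\le|\nabla_xV|\le2,\qquad V(\xi)\ge|\xi|/2.
$$

(a) Let $b=\lambda/64$. Using $e^{-v}\le1-v+v^2$ for $|v|\le1$, together with $c\le2\hat c$ and (7.2), we get

$$
\Omega e^{-bV}\le e^{-bV}\big(-b\lambda/8+8b^2\big)I=0.
$$

So $e^{-bV(\xi_t)}$ is a bounded supermartingale. Since $V(\varnothing)=0$, it follows that $P(\xi_t=\varnothing)\le e^{-b|\xi_0|/2}$. Let $t\to\infty$.

(b) Now $V(\xi_t)$ is a nonnegative supermartingale, so it converges a.s. Each flip changes it by at least $1/2$, so there are only finitely many flips. In every nonempty finite state the total flip rate is at least $I/2$, which is positive by irreducibility. Hence the final state is $\varnothing$. □

We need the following comparison, which was observed in [6]. Suppose that $\alpha_0\le\alpha_0'$ and $\alpha_1\ge\alpha_1'$, and that one of $\alpha,\alpha'$ lies in $[1/2,\infty)^2$. The expression $f+(v-1)f^2$ is nondecreasing in $v$, and it is nondecreasing in $f\in[0,1]$ when $v\ge1/2$. So for $\xi\le\xi'$, the corresponding rates satisfy $c(x,\xi)\le c'(x,\xi')$ if $\xi(x)=\xi'(x)=0$, and $c(x,\xi)\ge c'(x,\xi')$ if $\xi(x)=\xi'(x)=1$. Under these conditions, Theorem III.1.5 of [13] couples the two processes from a common initial state so that $\xi_t\le\xi'_t$ for all $t$.

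PROOF OF THEOREM 1.2. Put $r=r_0(\eta/2)/2$, and let $\alpha\in S^\eta$ satisfy $\alpha_0>1-r$ and $\alpha_1<1+r$. Define

$$
\tilde\alpha=\big(\alpha_0\wedge(1+2r),\ \alpha_1\vee(1-2r)\big),
$$

so that $0<\varepsilon(\tilde\alpha)\le2r$. If $\tilde\alpha\ne\alpha$, then $\tilde\alpha_0-\tilde\alpha_1>r\ge\varepsilon(\tilde\alpha)/2$. If $\tilde\alpha=\alpha$, then

$$
\varepsilon(\alpha)\le|\alpha_0-1|+(\alpha_0-\alpha_1)\le2(\alpha_0-\alpha_1)/\eta.
$$

In either case Proposition 7.1(a), with $\eta/2$ in place of $\eta$, gives survival for $\tilde\alpha$. The comparison then gives survival for $\alpha$. □

PROOF OF THEOREM 1.3. Choose $s_n$ strictly decreasing to $0$ with $2s_n\le r_0(1/(2n))$. Define $k:[0,s_2]\to[0,1]$ by $k(0)=0$, $k(s_{n+1})=1/n$ for $n\ge1$, and linear interpolation. For $s=|\alpha_0-1|\le s_2$, put $g(\alpha_0)=\alpha_0+sk(s)$. Then $g$ is continuous and $g(1)=g'(1)=1$.

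Let $\alpha=(\alpha_0,g(\alpha_0))$. If $s_{n+1}\le s\le s_n$ with $n\ge2$, then

$$
0<\varepsilon(\alpha)\le2s\le r_0(1/(2n)),\qquad g(\alpha_0)-\alpha_0\ge s/n\ge\varepsilon(\alpha)/(2n).
$$

So extinction holds by Proposition 7.1(b). If $s=0$, the process is the voter model, and the proof of Proposition 7.1(b) applies with $V=|\xi|$. The comparison extends extinction to all $\alpha_1\ge g(\alpha_0)$. □
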